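\documentclass[twoside]{article}

\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Non-liftable Gorenstein schemes without linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Langer's theorem that, for a noetherian
  local ring of residue characteristic $p$ in which $p\ne 0$, some
  $0$-dimensional Gorenstein scheme over the residue field has no flat
  lifting. The scheme is explicit, and its non-liftability comes down
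  to the definition of flatness and one trinomial coefficient. The same
  computation recovers Langer's theorem on Frobenius neighbourhoods of
  general hypersurface singularities.
\end{abstract}

{2020 \emph{Mathematics Subject Classification.} Primary 13D10;
Secondary 13H10, 14B07}

\section*{Introduction}

A scheme over a field of characteristic $p>0$ need not be the special
fibre of a flat family over a given local ring in which $p\ne 0$. There
is no obstruction for affine complete intersections, but Vakil's
Murphy's law \cite{Va} provides non-liftable isolated singularities. In
dimension zero, the natural class to examine after complete
intersections is that of Gorenstein schemes. A.~Langer
\cite[Theorem 0.1]{La} found that lifting already fails there. The aim
of this note is to give a short and self-contained proof of his result
(see Corollary \ref{main-corollary}):

\begin{theorem}\label{main}
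  Suppose that $(R,m_R)$ is a noetherian local ring, that its residue
  field $k$ has characteristic $p>0$, and that $p\ne 0$ in $R$. Then
  some $0$-dimensional Gorenstein $k$-scheme has no lifting to $R$.
\end{theorem}

Here is the example. Choose $e$ with $p\notin m_R^e$ and a power
$q\ge e$ of $p$. In $B=k[x_1,\dots,x_{3e}]/(x_1^q,\dots,x_{3e}^q)$ let
$f=a+b+c$, where $a,b,c$ are the products of three disjoint sets of $e$
variables. Our scheme is the spectrum of
\[
  C=B/\Ann_B(f^{q-1}).
\]
In any lifting of $C$ to $R/m_R^e$, the lifts of $f,a,b,c$ have zero
$q$-th powers. So the integer polynomial
$\frac1p\big((a+b+c)^q-a^q-b^q-c^q\big)$ is killed by $p$ there, and by
flatness it vanishes in $C$. A look at one coefficient shows that it
does not.

With a few more lines we also obtain the second theorem of Langer's
paper, \cite[Theorem 0.2]{La} (see Corollary \ref{generic-corollary}).
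For $q=p^r$ with $r\ge 1$, the \emph{$r$-th Frobenius neighbourhood} of
the origin in a hypersurface $(f=0)\subset\AA^n_k$ is
$\Spec k[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q,f)$.

\begin{theorem}\label{generic}
  Over an algebraically closed field $k$ of characteristic $p>0$ the
  following hold.
  \begin{enumerate}
  \item For $n\ge 6$ and a general hypersurface in $\AA^n_k$ singular at
    the origin, the first Frobenius neighbourhood of the origin has no
    lifting to $W_2(k)$, and its maximal ideal carries no divided
    powers.
  \item For $n\ge 3q$ and a general hypersurface in $\AA^n_k$ of
    multiplicity at least $q=p^r$ at the origin, the $r$-th Frobenius
    neighbourhood of the origin lifts to no local ring $R$ with residue
    field $k$, $pR\ne 0$ and $m_R^q=0$.
  \end{enumerate}
\end{theorem}

These results go back to Koblitz's example of an ideal without divided
powers \cite[Example 3.2.4]{BO}. Its ring is $B/fB$ for $e=2$ and $q=p$.
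That this ring does not lift to $W_2(k)$ was folklore, which \cite{La}
traces through Bhatt to de Jong, and a proof was published by Zdanowicz
\cite[Section 3.2]{Zd}. Langer extended the argument to arbitrary $q$.
Later Jelisiejew \cite{Je} constructed finite schemes that lift to no
ring with $p\ne 0$, using Murphy's law and a generalized
Bia{\l}ynicki-Birula decomposition. His theorem does not address the
Gorenstein condition. Our schemes, like Langer's, depend on $R$.

We owe to \cite{La}, and for $q=p$ to \cite{Zd}, the polynomial $f$, the
idea of raising a lift of $f$ to the $q$-th power, and the idea of
testing against $f^{q-1}$. Our contribution is to remove the two
laborious parts of Langer's proof.

The first is linkage. Langer proves that $B/fB$ does not lift and then
passes to the linked Gorenstein ring $B/\Ann_B(f)$. He must therefore
carry a hypothetical lifting across the link, which requires embedded
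deformations, a lifted complete intersection, and flatness of the linked
family \cite[Proposition 5.1]{La}. We use instead the Gorenstein ring
$B/\Ann_B(f^{q-1})$. It is a \emph{quotient} of $B/fB$ in which the
obstruction survives, so the obstruction applies to it directly.

The second is the computation. In \cite[Theorem 3.3 and Lemma 4.1]{La}
the obstruction is extracted by induction on $r$, and it is shown to be
non-zero by evaluating a double sum of multinomial coefficients with the
theorems of Lucas and Vandermonde. We define it by a single identity over
$\ZZ$ and divide by $p$ only at the end. Then no induction is needed, and
the sum is replaced by one coefficient of $(a+b+c)^{2q-1}$.

The note is organized as follows. Section 1 contains two short lemmas and
Section 2 the obstruction to lifting. Section 3 completes the proof of
Theorem \ref{main}. Section 4 is needed only for Theorem \ref{generic}.

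\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p>0$ and $q=p^r$ with
$r\ge 1$.

\subsection{Liftings}

Let $(R,m_R)$ be a local ring with residue field $k$. A \emph{lifting} of
a $k$-scheme $X$ to $R$ is a flat $R$-scheme $\tilde X$ together with an
isomorphism $\tilde X\times_R k\simeq X$. If $X=\Spec A_0$ for a local
Artin $k$-algebra $A_0$, then the local ring $A$ of $\tilde X$ at the
point of $X$ is a flat $R$-algebra with $A/m_RA=A_0$. In this situation
we say that $A_0$ \emph{lifts to} $R$.

\begin{lemma}\label{flat}
  Let $A$ be a flat $R$-algebra and assume that $p\ne 0$ in $R$. If
  $w\in A$ and $pw=0$, then $w\in m_RA$.
\end{lemma}

\begin{proof}
  Tensoring $0\to\Ann_R(p)\to R\stackrel{p}{\to}R$ with $A$ gives
  $\Ann_A(p)=\Ann_R(p)A$. The ideal $\Ann_R(p)$ is proper, so it lies in
  $m_R$.
\end{proof}

\subsection{A trinomial coefficient}

Since the $q$-th power map is additive modulo $p$, for every $N$ there is
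a polynomial $W\in\ZZ[T_1,\dots,T_N]$ with
\begin{equation}\label{W}
  p\,W(T_1,\dots,T_N)=(T_1+\dots+T_N)^q-T_1^q-\dots-T_N^q .
\end{equation}

\begin{lemma}\label{coefficient}
  Let $s=q/p$. In $(a+b+c)^{q-1}W(a,b,c)\in\ZZ[a,b,c]$ the coefficient of
  $a^{q-1}b^sc^{q-s}$ is prime to $p$.
\end{lemma}

\begin{proof}
  By \eqref{W}, $p$ times our polynomial is congruent to
  $(a+b+c)^{2q-1}$ modulo $(a^q,b^q,c^q)$. The exponents $q-1$, $s$ and
  $q-s$ are all less than $q$, so the coefficient equals
  \[
    \frac1p\binom{2q-1}{q-1}\binom{q}{s}=\binom{2q-1}{q-1}\binom{q-1}{s-1}.
  \]
  Both factors on the right are $\pm1$ modulo $p$. Indeed, in
  $\FF_p[t]/(t^q)$ we have $(1+t)^q=1$, and so
  $(1+t)^{2q-1}=(1+t)^{q-1}=(1+t)^{-1}=\sum_{j<q}(-t)^j$.
\end{proof}

\section{A necessary condition for liftability}

Put $B=k[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$. If $t_1,\dots,t_N$ are the
terms of $f\in k[x_1,\dots,x_n]$, that is, its monomials with their
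coefficients, we write $W(f)=W(t_1,\dots,t_N)$. The following criterion is
a variant of \cite[Theorem 3.3]{La}.

\begin{proposition}\label{criterion}
  Let $2\le e\le q$ and let $(R,m_R)$ be a local ring with residue field
  $k$ and $p\notin m_R^e$. Assume that all terms of $f$ have degree at
  least $e$. If a non-zero quotient $A_0$ of $B/fB$ lifts to $R$, then
  $W(f)=0$ in $A_0$.
\end{proposition}

\begin{proof}
  Let $A$ be a flat $R$-algebra with $A/m_RA=A_0$. After base change to
  $R/m_R^e$ we have $m_R^e=0$, and still $p\ne 0$ in $R$. Lift each $x_j$
  to some $\xi_j\in A$ and lift the coefficients of $f$ to $R$. This gives
  lifts $\tau_i\in A$ of the terms $t_i$.

  The elements $\xi_j^q$ and $\tau_1+\dots+\tau_N$ vanish in $A_0$, so they
  lie in $m_RA$. Each $\tau_i^q$ is a multiple of a product of $e$ factors
  of the form $\xi_j^q$. Hence
  \[
    \tau_i^q\in m_R^eA=0
    \qquad\text{and}\qquad
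    (\tau_1+\dots+\tau_N)^q\in m_R^qA=0 .
  \]
  Now \eqref{W} gives $p\,W(\tau_1,\dots,\tau_N)=0$. By Lemma \ref{flat}
  the image of $W(\tau_1,\dots,\tau_N)$ in $A_0$ is zero, and this image
  is $W(f)$.
\end{proof}

\section{Non-liftable $0$-dimensional Gorenstein schemes}

Let $2\le e\le q$ and $n\ge 3e$. Set
\[
  a=x_1\cdots x_e,\qquad b=x_{e+1}\cdots x_{2e},\qquad
  c=x_{2e+1}\cdots x_{3e},\qquad f=a+b+c .
\]
The products $a^ib^jc^l$ with $i,j,l<q$ are distinct members of the
monomial basis of $B$, and all other products $a^ib^jc^l$ vanish in $B$.
So Lemma \ref{coefficient} shows that
\begin{equation}\label{nonzero}
  f^{q-1}W(f)\ne 0\quad\text{in } B.
\end{equation}

\begin{proposition}\label{example}
  The ring $C=B/\Ann_B(f^{q-1})$ is a local Artin Gorenstein $k$-algebra.
  It lifts to no local ring $(R,m_R)$ with residue field $k$ and
  $p\notin m_R^e$.
\end{proposition}

\begin{proof}
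  By \eqref{nonzero} we have $W(f)\ne 0$ in $C$. Since
  $f\cdot f^{q-1}=a^q+b^q+c^q=0$ in $B$, the ring $C$ is a quotient of
  $B/fB$. So the second assertion follows from Proposition
  \ref{criterion}.

  Multiplication by $f^{q-1}$ embeds the non-zero $B$-module $C$ into $B$,
  whose socle is the line spanned by $(x_1\cdots x_n)^{q-1}$. Hence the
  socle of $C$ is one-dimensional, that is, $C$ is Gorenstein.
\end{proof}

\begin{corollary}\label{main-corollary}
  Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
  Krull's intersection theorem says that $\bigcap_e m_R^e=0$ in a
  noetherian local ring \cite[Theorem 8.10]{Ma}. So $p\notin m_R^e$ for
  some $e\ge 2$. Choose a power $q\ge e$ of $p$, let $n=3e$, and take
  $\Spec C$.
\end{proof}

\begin{remark}
  The algebra $C$ is graded and defined over $\FF_p$, and it depends on $R$
  only through $k$ and $e$. In \cite{La} the dependence on $R$ is expressed
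  by an integer $d$ with $m_R^d\subset pR$. When such a $d$ exists one can
  take $e=d+1$, since $p\in m_R^{d+1}\subset pm_R$ would force $p=0$.
\end{remark}

\section{Frobenius neighbourhoods of general hypersurfaces}

Let $k$ be algebraically closed, $2\le e\le q$ and $n\ge 3e$. If the
hypersurface $f=0$ has multiplicity at least $e$ at the origin, then its
$r$-th Frobenius neighbourhood $\Spec B/fB$ is determined by the class of
$f$ in the vector space $V=(x_1,\dots,x_n)^eB$. As in \cite{La},
\emph{general} means that this class lies in a suitable dense open subset
of $V$.

\begin{lemma}\label{open}
  For general $f$ we have $W(f)\ne 0$ in $B/fB$.
\end{lemma}

\begin{proof}
  Since $W(T_1,\dots,T_N,0)=W(T_1,\dots,T_N)$, terms of $f$ that vanish in
  $B$ do not affect the class of $W(f)$ in $B$. So $f\mapsto f^{q-1}W(f)$
  is a polynomial map $V\to B$. By \eqref{nonzero} it is non-zero on a
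  dense open set. On that set $W(f)\notin fB$, because $f^q=0$ in $B$.
\end{proof}

\begin{corollary}\label{generic-corollary}
  Theorem \ref{generic} holds.
\end{corollary}

\begin{proof}
  Both non-liftability statements follow from Lemma \ref{open} and
  Proposition \ref{criterion}: take $e=2$, $q=p$ and $R=W_2(k)$ in the
  first part, and $e=q$ in the second.

  For divided powers we argue as in \cite[Section 3.2]{Zd}, with $e=2$ and
  $q=p$. Suppose that $\gamma$ is a divided power structure on the maximal
  ideal of $B/fB$. Each term of $f$ has the form $t_i=x_jg$ with $g$ in
  that ideal, so $\gamma_p(t_i)=x_j^p\gamma_p(g)=0$. Using the addition
  formula for $\gamma_p$ and $\gamma_l(t)=t^l/l!$ for $l<p$, we get
  \[
    0=(p-1)!\,\gamma_p(f)
     =\sum_{\substack{l_1+\dots+l_N=p\\ l_1,\dots,l_N<p}}
       \frac{(p-1)!}{l_1!\cdots l_N!}\,t_1^{l_1}\cdots t_N^{l_N}=W(f)
  \]
  in $B/fB$. This contradicts Lemma \ref{open}.
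\end{proof}

\end{document}
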